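\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,enumitem,setspace}
\usepackage[margin=1in]{geometry}
\setlist[enumerate,1]{label=(\arabic*)}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\tmax}{\theta^{\max}}
\newcommand{\eps}{\varepsilon}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\title{Income and Commodity Taxation under Market Power}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove an Atkinson--Stiglitz theorem for economies whose goods are sold by screening monopolists or symmetric differentiated oligopolists. Consumers privately know their ability and their taste for each product. The regulator can condition taxes on income, on the whole consumption basket, and on private lotteries, and can thereby reshape the demand curve that each firm faces. If tastes are log-concave and independent of each other and of ability, none of this helps: every tax system is dominated, at every level of ability, by an income tax together with a separate tax on each good. The proof rests on a lower bound on equilibrium profit that holds under all tax systems. We derive the optimal taxes, which are per-unit excises when marginal costs are constant. For a monopoly with constant marginal cost, we also give a necessary and sufficient condition for separable taxes to be optimal, and show that correlation between taste and ability calls for means-testing even without a redistributive motive.
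\end{abstract}

\newpage
\onehalfspacing

\section{Introduction}

Governments that tax or subsidize a good often let the rate depend on who is buying. Premium subsidies in the U.S. health insurance marketplaces fall with income, as do many subsidies for child care and energy. The usual benchmark for such policies is the theorem of Atkinson and Stiglitz (1976), according to which redistribution should be left to the income tax when preferences are separable. That theorem assumes competitive supply, but many of these goods are sold by firms with market power.

Market power gives the government a new reason to combine income and commodity taxes. A firm's markup depends on the shape of its demand curve. A tax that varies with a consumer's income, or with the rest of her basket, changes that shape. The government might therefore lower markups by making demand more elastic, even if income says nothing about tastes.

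Gao and Luo (2026) study a regulator who taxes a single screening monopolist and has no income tax. They leave open what a regulator with both instruments should do. This paper answers that question, in an economy with any number of goods and with oligopoly as well as monopoly.

\paragraph{Our Model.} Each consumer has an ability and a taste for every product, all private and mutually independent. The regulator commits to a tax that may depend in any way on the consumer's income, her purchases, and a lottery ticket that firms do not see. Firms then post nonlinear tariffs. As in Gao and Luo, taxes cannot depend on prices, and profit is costly to the regulator because some of it leaks out of the population she serves.

\paragraph{Our Results.} Theorem \ref{t:separable} shows that, when taste densities are log-concave, any tax system can be replaced by an income tax and one tax per good. The reform preserves the distribution of purchases in each market and weakly lowers profit in each market. It raises the expected utility of every ability type, strictly so if it changes anyone's purchases on a set of positive measure.

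Theorem \ref{t:optimal} finds the optimal system. The income tax is that of Mirrlees (1971), and market power affects only its intercept. The commodity taxes do not depend on the distribution of ability. At interior thresholds, the marginal tax on a monopolized good satisfies
\[
\frac{\text{marginal tax}}{\text{markup}}
=\frac{\text{share of profit that leaks}}{\text{pass-through rate}}
-\text{average welfare weight of buyers}.
\]

We then show what happens without the hypotheses, in a monopoly with constant marginal cost. Theorem \ref{t:test} gives an exact test for separable taxes to be optimal, covering nonlog-concave densities and all of Gao and Luo's inequality-averse welfare weights. When the test fails, a lottery over two excise rates beats every separable system. Log-concavity is necessary for the profit comparison in Theorem \ref{t:separable} (Proposition \ref{p:converse}). When taste and ability are correlated, a regulator with no concern for distribution typically gains by means-testing the excise (Proposition \ref{p:correlation}).

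\paragraph{Discussion.} Under a general tax system, each firm faces a multidimensional screening problem with nonconcave payoffs, and there is little hope of computing its best response. We do not compute it. We examine one family of deviations, in which the firm mixes its own margins with a reference schedule. The requirement that these deviations be unprofitable bounds the firm's profit from below (Proposition \ref{p:bound}).

The idea is easiest to see with linear prices. A firm that sells $x$ units and has density $\varphi$ of marginal consumers earns $x^2/\varphi$. To lower profit at given sales, the regulator must put more consumers on the margin. Under log-concavity, their density is greatest when everybody faces the same purchase threshold. A common threshold also allocates the good efficiently, so the two goals agree.

Section 2 sets out the model and Section 3 proves the separation result and derives optimal taxes. Section 4 studies when targeted taxes help, Section 5 gives examples, and Section 6 concludes. Proofs not given in the text are in the appendix.

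\subsection{Related Literature}

We build most directly on Gao and Luo (2026). Their implementation result for a single monopolist underlies the monopoly case of Proposition \ref{p:implement}, and our tax formula contains their first-order condition. Taxation of a screening monopolist goes back to Laffont (1987). M\"akimattila (2026) studies redistributive regulation of such a firm's menu and abstracts from income taxes.

The closest separation result is due to Doligalski, Dworczak, Akbarpour and Kominers (2025). They show that goods markets should be undistorted if tastes are independent of ability and affect neither the marginal utility of income nor the welfare weights. Their planner controls the goods allocation directly, so there is no firm whose prices respond to the tax. Our treatment of income follows their logic and that of the compensated reforms of Laroque (2005) and Kaplow (2006). What is new is the treatment of firms. Their conditions no longer guarantee separability once profit leaks (Section 5), and the shape of the taste distribution becomes decisive.

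Several papers study income taxation under imperfect competition, including Kushnir and Zubrickas (2018), Kaplow (2021), Eeckhout, Fu, Li and Weng (2021), and Tarasov and Zubrickas (2021). Their firms do not screen privately informed consumers with nonlinear tariffs. Polyakova and Ryan (2019) point out that means-tested subsidies move markups by changing the composition of demand, and measure this effect in health insurance. We determine when a regulator can profit from it. Saez (2002) gives a different, redistributive, reason to tax goods that the able prefer.

Finally, we use the unit-by-unit view of nonlinear pricing in Wilson (1993), the redistributive virtual values of Dworczak, Kominers and Akbarpour (2021), and the equilibrium argument of Caplin and Nalebuff (1991). The role of pass-through in monopoly incidence is developed by Weyl and Fabinger (2013).

\section{Model}

There is a unit mass of consumers and finitely many markets. Market $j$ has $n_j$ firms, and no firm operates in two markets. If $n_j=1$, the monopolist supplies any quantity or quality $q\in[0,1]$ at a continuously differentiable cost $c_j(q)$ with $c_j(0)=0$, as in Mussa and Rosen (1978). If $n_j\ge2$, each firm sells an indivisible brand, the cost $c_j$ is linear and common to the firms, and a consumer buys at most one unit in the market, as in Perloff and Salop (1985).

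A consumer has an ability $w$ in a compact subset of $(0,\infty)$ and a taste $\theta_i$ for the product of each firm $i$. Tastes for products in market $j$ have distribution $F_j$ on $[a_j,b_j]$, with a positive and continuously differentiable density $f_j$. Ability and all tastes are mutually independent. Earning $y\in[0,\bar y]$ costs $v(y)/w$, where $v$ is continuous, strictly increasing and convex. This includes the usual isoelastic case.

Play proceeds in three stages.
\begin{enumerate}
\item The regulator commits to a \emph{tax system}. It consists of a lottery, from which each consumer privately draws a ticket $\omega$ independently of her type, and a bounded measurable tax $T(y,q,\omega)$ that is lower semicontinuous in $(y,q)$. Here $q$ is the vector of all purchases.
\item Firms simultaneously post bounded, lower semicontinuous tariffs $p_i(q_i)$ with $p_i(0)=0$.
\item Each consumer chooses $(y,q)$ and receives
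\[ U=y-\frac{v(y)}{w}+\sum_i\big(\theta_iq_i-p_i(q_i)\big)-T(y,q,\omega). \]
Firm $i$ in market $j$ earns $\Pi_i=\E[p_i(q_i)-c_j(q_i)]$.
\end{enumerate}
An \emph{equilibrium} is a profile of tariffs, together with measurable optimal consumer choices after every profile, such that no firm gains by changing its tariff. An \emph{outcome} is a tax system with one of its equilibria.

Tax systems include means-tests, taxes on bundles, and random rationing through prohibitive rates. Reports to the regulator would add nothing, since a consumer would send whichever report minimizes her bill.\footnote{Gao and Luo also let the monopolist sell lotteries. With convex costs this changes nothing; see the remark after the proof of Proposition \ref{p:implement}.}

Let $\Pi_j$ be total profit in market $j$, and let $S_j=\E\sum_{i\in j}(\theta_iq_i-c_j(q_i))$ be its surplus. A fixed share $1-\beta_j$ of profit returns to the public, through a profit tax or public ownership. The share $\beta_j\in[0,1]$ leaks to owners whom the regulator does not count. Gao and Luo take $\beta_j=1$. An outcome is \emph{feasible} if $\E T+\sum_j(1-\beta_j)\Pi_j\ge0$. Substituting the definition of $U$, feasibility is equivalent to
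\begin{equation}\label{e:budget}
\E U\le \E\Big[y-\frac{v(y)}{w}\Big]+\sum_j(S_j-\beta_j\Pi_j).
\end{equation}

\begin{definition}
A tax system is \emph{separable} if $T=T_0(y)+\sum_jt_j\big(\sum_{i\in j}q_i\big)$. The tax $t_j$ is an \emph{excise} if it is linear.
\end{definition}

We drop the index $j$ when discussing one market. Write $H=(1-F)/f$ for the inverse hazard rate, $\psi(\theta)=\theta-H(\theta)$ for the virtual value, and $\ell=f'/f$ for the score. Log-concavity of $f$ means that $\ell$ is nonincreasing. It implies that $H$ is nonincreasing, and so $\psi'\ge1$.

\section{Separable Taxation}

We first bound profit under an arbitrary tax system and compute it under a separable one. Comparing the two gives Theorem \ref{t:separable}. We then optimize over separable systems.

\subsection{Firm Optimality}

Fix an outcome and a firm $i$. For $Q\in(0,1]$, define
\[
x_i(Q)=\Pr(q_i\ge Q),\qquad \varphi_i(Q)=f(b)-\E\big[\ell(\theta_i)\one\{q_i\ge Q\}\big].
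\]
The first quantity is the demand for the firm's $Q$-th unit. The second is the density of consumers on the margin for that unit. Indeed, once we fix everything about a consumer except $\theta_i$, she buys the unit when $\theta_i$ exceeds some threshold $k\in[a,b]$, and $f(b)-\int_k^b\ell\,dF=f(k)$. In particular $\varphi_i\ge\min f>0$.

\begin{proposition}[Profit Bound]\label{p:bound}
In every outcome, for every firm $i$ and every bounded measurable $r:[0,1]\to\mathbb R$,
\begin{equation}\label{e:bound}
\Pi_i\ge\int_0^1\big[2r(Q)x_i(Q)-r(Q)^2\varphi_i(Q)\big]dQ.
\end{equation}
Taking $r=x_i/\varphi_i$ gives $\Pi_i\ge\int_0^1x_i(Q)^2/\varphi_i(Q)\,dQ$.
\end{proposition}

The proposition needs no shape restriction on $F$, and no smoothness or concavity of taxes and tariffs. The tax system enters the bound only through the allocation.

We next describe taxes that attain the bound. In a market with $n$ firms, let $\tmax$ be the consumer's highest taste. For $k\in[a,b]$, put
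\[
X(k)=1-F(k)^n,\qquad \Phi(k)=nf(b)-\E\big[\ell(\tmax)\one\{\tmax\ge k\}\big],\qquad \mu(k)=\frac{X(k)}{\Phi(k)}.
\]
These are total sales, the total density of marginal consumers, and the markup, when consumers with $\tmax\ge k$ buy their favorite product. Equivalently, $\Phi(k)=n\E f(\max\{k,\theta_2,\dots,\theta_n\})$. For a monopoly, $\Phi=f$ and $\mu=H$.

A \emph{threshold schedule} is a nondecreasing function $k:(0,1]\to[a,b]$, required to be constant if $n\ge2$. Its \emph{allocation} gives a consumer the $Q$-th unit of her favorite product if and only if $\tmax\ge k(Q)$. Its \emph{tax} is
\begin{equation}\label{e:tax}
t(q)=\int_0^q\big[k(Q)-\mu(k(Q))\big]dQ-c(q).
\end{equation}

Under a separable system, a consumer's earnings and her purchases in different markets are separate decisions, so each market can be analyzed on its own.

\begin{proposition}\label{p:implement}
Suppose that $f$ is log-concave, or that $n=1$ and $\psi$ is nondecreasing. Under the tax \eqref{e:tax}, the market has an equilibrium in which the allocation is that of $k$ and total profit is $\int_0^1X(k(Q))\mu(k(Q))\,dQ$.
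\end{proposition}

\subsection{Sorting Consumers}

Given any outcome and any market, define the \emph{matching schedule} $k$ by
\[ X(k(Q))=\sum_{i}x_i(Q). \]
It is a threshold schedule, and its allocation generates the same distribution of total quantity $\sum_iq_i$ as the outcome does. It therefore has the same production cost.

\begin{lemma}\label{l:sort}
Let $k$ be the matching schedule. For every $Q\in(0,1]$ and every nondecreasing $h:[a,b]\to\mathbb R$,
\[ \E\sum_ih(\theta_i)\one\{q_i\ge Q\}\le\E\big[h(\tmax)\one\{\tmax\ge k(Q)\}\big]. \]
If $h$ is strictly increasing, equality requires that $\one\{q_i\ge Q\}=\one\{\theta_i=\tmax\ge k(Q)\}$ almost surely for each $i$. If $f$ is log-concave, total profit in the market is at least $\int_0^1X(k(Q))\mu(k(Q))\,dQ$.
\end{lemma}

\begin{proof}
Write $k=k(Q)$. At most one firm has $q_i\ge Q$, so
\[ \sum_i\big(h(\theta_i)-h(k)\big)\one\{q_i\ge Q\}\le\big(h(\tmax)-h(k)\big)\one\{\tmax\ge k\}. \]
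Take expectations. The terms in $h(k)$ cancel by the definition of $k$. This proves the inequality, and the pointwise comparison gives the equality case.

If $f$ is log-concave, take $h=-\ell$ to obtain $\sum_i\varphi_i(Q)\le\Phi(k(Q))$. Now apply \eqref{e:bound} to each firm with $r(Q)=\mu(k(Q))$ and add. Total profit is at least $\int_0^1(2\mu X-\mu^2\Phi)\,dQ=\int_0^1X\mu\,dQ$, where each function is evaluated at $k(Q)$.
\end{proof}

The next lemma removes the dependence of earnings on tastes and tickets. Let $\bar U(w)$ be the utility of ability $w$, averaged over tastes and tickets.

\begin{lemma}\label{l:income}
For every outcome there are a continuous income tax $T_0$ and an earnings rule $\hat y$ such that $\hat y(w)$ maximizes $y-T_0(y)-v(y)/w$, the maximum equals $\bar U(w)$, and $\E[\hat y-v(\hat y)/w]\ge\E[y-v(y)/w]$.
\end{lemma}

\subsection{Only Separable Taxes}

\begin{theorem}\label{t:separable}
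Suppose every $f_j$ is log-concave. For every feasible outcome there is a feasible outcome with a separable tax system in which:
\begin{enumerate}
\item the total quantity bought in each market has the same distribution as before;
\item surplus is weakly higher and profit is weakly lower in each market;
\item the expected utility of every ability type is higher by the same amount $\Delta\ge0$.
\end{enumerate}
Moreover, $\Delta>0$ unless purchases in the two outcomes coincide almost surely.
\end{theorem}

The regulator needs no welfare weights over abilities to carry out this reform, since all abilities gain from it. Unlike in the competitive theorem, the commodity taxes that remain are generally not zero. What survives market power is the division of labor between the instruments.

\begin{proof}
In each market, impose the tax \eqref{e:tax} of the matching schedule and take the equilibrium of Proposition \ref{p:implement}. Denote the new surplus and profit by $\hat S_j$ and $\hat\Pi_j$. Part (1) holds by construction. Lemma \ref{l:sort} gives $\hat\Pi_j\le\Pi_j$. The same lemma with $h(\theta)=\theta$, integrated over $Q$, shows that the gross value of purchases weakly rises. Costs are unchanged, so $\hat S_j\ge S_j$, and equality holds only if purchases in market $j$ are unchanged almost surely.

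Use the income tax of Lemma \ref{l:income}, shifted by the constant that makes \eqref{e:budget} hold with equality. Expected consumer surplus in the goods markets does not depend on ability. Hence ability $w$ now obtains $\bar U(w)+\Delta$ for some constant $\Delta$. Comparing \eqref{e:budget} in the two outcomes and using Lemma \ref{l:income},
\[ \Delta\ge\sum_j\big[(\hat S_j-S_j)+\beta_j(\Pi_j-\hat\Pi_j)\big]\ge0. \]
If $\Delta=0$, then $\hat S_j=S_j$ for every $j$, which proves the last claim.
\end{proof}

\subsection{Which Separable Taxes?}

We now let the regulator care about inequality in both ability and consumer surplus. Welfare is $\mathcal W=\E[\lambda U]$, with
\[ \lambda=\lambda_0(w)+\sum_{j:\,n_j=1}\big(\lambda_j(\theta_j)-1\big). \]
Each of $\lambda_0$ and the $\lambda_j$ is bounded, nonnegative and has mean one, and each $\lambda_j$ is nonincreasing. Gao and Luo show that, in one market, agreement among all such $\lambda_j$ characterizes their fairness order.

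In a monopolized market, let $\bar\lambda(k)=\E[\lambda_j(\theta)\mid\theta\ge k]$ be the average weight of buyers. Define the \emph{social value}
\[ \nu(\theta)=\theta-H(\theta)\big(1-\bar\lambda(\theta)\big),\qquad \nu(b)=b. \]
In an oligopoly, set $\nu(\theta)=\theta$. The contribution of market $j$ to welfare is
\[ \Gamma_j=\E\sum_{i\in j}\big(\nu_j(\theta_i)q_i-c_j(q_i)\big)-\beta_j\Pi_j. \]
A \emph{Mirrlees tax} is an income tax that maximizes $\E[\lambda_0U]$ in the economy without goods markets. Let $\mathcal W_0$ be its value.\footnote{One exists. Earnings are monotone in ability and utilities are uniformly Lipschitz, so a maximizing sequence has a pointwise convergent subsequence. The limit is incentive compatible and is implemented as in the proof of Lemma \ref{l:income}.}

\begin{lemma}\label{l:decompose}
Every feasible outcome satisfies $\mathcal W\le\mathcal W_0+\sum_j\Gamma_j$. Equality holds if the system consists of a Mirrlees tax, with its optimal earnings rule, a tax that depends only on $(q,\omega)$, and a lump sum that balances the budget.
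\end{lemma}

For a unit with marginal cost $\gamma$, define
\[ J(k,\gamma)=\E\big[(\nu(\tmax)-\gamma)\one\{\tmax\ge k\}\big]-\beta X(k)\mu(k). \]

\begin{theorem}\label{t:optimal}
Suppose that in each market $f$ is log-concave, $c$ is convex and $\nu$ is nondecreasing. Let $k(Q)$ be the largest maximizer of $J(\cdot,c'(Q))$. Then $k$ is a threshold schedule. The taxes \eqref{e:tax} of these schedules, together with a Mirrlees tax and a budget-balancing lump sum, attain the highest welfare of any feasible outcome.

If marginal cost is constant, the optimal tax is an excise. Wherever $k=k(Q)$ is interior, the marginal tax $\tau=k-\mu(k)-c'(Q)$ satisfies
\begin{align}
\tau&=H(k)\big[\beta\psi'(k)-\bar\lambda(k)\big] &&\text{in a monopoly},\label{e:mono}\\
\tau&=-(1-\beta)\mu(k)+\beta\,\frac{X(k)\mu'(k)}{X'(k)} &&\text{in an oligopoly}.\label{e:oli}
\end{align}
\end{theorem}

The condition on $\nu$ holds automatically if the weights depend only on ability. It also holds if $\sup\lambda_j-\inf\lambda_j\le1$, or if $f$ is nondecreasing and $\lambda_j\le2$.\footnote{Almost everywhere, $\nu'=2-\lambda_j+(1-\bar\lambda)H\ell$. Here $\bar\lambda\le1$, and log-concavity gives $H\ell\ge-1$. Thus $\nu'\ge1+\bar\lambda-\lambda_j$ in general, and $\nu'\ge2-\lambda_j$ if $\ell\ge0$.}

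The monopolist's pass-through rate is $1/\psi'(k)$, so \eqref{e:mono} is the formula in the introduction. If no profit leaks and tastes carry no welfare weight, it prescribes the classical subsidy that brings the consumer price down to marginal cost. If all profit leaks, it prescribes a nonnegative tax, since $\psi'\ge1\ge\bar\lambda$. Thus the commodity taxes of Gao and Luo are not made redundant by an optimal income tax.

\section{The Value of Targeting}

When should different consumers face different rates? Throughout this section there is one market, served by a monopolist with constant marginal cost $c$, and $\psi'>0$ on $[a,b]$. We assume neither that $f$ is log-concave nor that $\nu$ is monotone.

\begin{theorem}\label{t:test}
Let $k^*\in(a,b)$ maximize $J(\cdot,c)$, let $m=H(k^*)$, and define
\[ L(k)=\int_k^b\big[\nu(\theta)-c-2\beta m-\beta m^2\ell(\theta)\big]dF(\theta). \]
If $k^*$ maximizes $L$, the excise $\psi(k^*)-c$ and a Mirrlees tax are optimal among all tax systems. If it does not, a Mirrlees tax and a lottery over two excise rates yield strictly higher welfare than every separable system.
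\end{theorem}

The integrand of $L$ is the regulator's virtual value. Serving a consumer creates social value $\nu-c$ and raises leaked profit by $\beta(2m+m^2\ell)$. The score appears because moving a consumer's threshold changes the density of marginal consumers, and hence the markup that everybody pays. The test fails exactly when it pays to move a small group to some other threshold.

The same construction shows that log-concavity cannot be weakened in parts (1) and (2) of Theorem \ref{t:separable}.

\begin{proposition}\label{p:converse}
If $f$ is not log-concave, some lottery over two excise rates has an equilibrium with strictly lower profit than any separable outcome with the same distribution of purchases.
\end{proposition}

Finally, we drop the independence of taste and ability. Suppose there are finitely many abilities $w_g$, with shares $\pi_g>0$. Suppose the maximizers $y_g$ of $y-v(y)/w_g$ are unique and distinct. Given $w_g$, taste has a positive and continuously differentiable density $f_g$ on $[a,b]$, with score $\ell_g$. Let $f=\sum_g\pi_gf_g$.

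\begin{proposition}[Means-Testing]\label{p:correlation}
Let all welfare weights equal one, let $\beta>0$, and let $k^*\in(a,b)$ maximize $J(\cdot,c)$. If the scores $\ell_g(k^*)$ are not all equal, an income-dependent excise yields strictly higher welfare than every separable system. Its rates can be chosen to be ordered in the same way as the scores.
\end{proposition}

If taste rises with ability in the likelihood ratio order, higher earners pay the higher rate. This regulator is indifferent to distribution and would leave a competitive market alone. She means-tests only to make demand more elastic.

\section{An Example}

Let tastes be uniform on $[0,1]$, and suppose first that welfare weights depend only on ability and that $\beta>0$. Then $\Phi(k)=n$ and $\mu(k)=(1-k^n)/n$. Both \eqref{e:mono} and \eqref{e:oli} reduce to
\[ \tau=(2\beta-1)\,\mu(k). \]
Whatever the number of firms, the good is taxed if more than half of profit leaks and subsidized if less than half does. For a monopolist with $c(q)=q^2/2$, the threshold satisfies $1-k(Q)=(1-Q)/(1+2\beta)$, so the marginal tax is $(2\beta-1)(1-Q)/(1+2\beta)$. It vanishes at the highest quality.

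Next take Gao and Luo's example, a monopoly with $c=0$ and $\beta=1$, and allow any nonincreasing weight $\lambda_j$. Then $\nu(\theta)=2\theta-1+\int_\theta^1\lambda_j$, which is convex with $\nu(0)=0$ and $\nu(1)=1$. The derivative of $J(\cdot,0)$ is $2(1-k)-\nu(k)$, so $k^*$ is interior and $\nu(k^*)=2m$. The integrand $\nu-2m$ of $L$ is convex, negative at $0$ and zero at $k^*$. It therefore changes sign only at $k^*$, and the test is passed. Their optimal excises remain optimal when the regulator is given an income tax, means-tests and lotteries.

Steep weights can overturn this. Keep $c=0$ and $\beta=1$, let tastes be uniform on $[2,3]$, and put weight $5$ on the lowest fifth of consumers and $0$ on the rest. With $u=\theta-2$, we have $\nu=1+2u+(1-5u)_+$. Then $k^*=9/4$ and $m=3/4$, but $L(2)-L(k^*)=3/80>0$. The regulator gains by giving a small random group a deep discount.

Separability can also fail when tastes carry no welfare weight. Let $f(\theta)\propto\theta^{-3}$ on $[a,1]$, with $0<c<1$ and $\beta=1$. Here $\psi(\theta)=(\theta+\theta^3)/2$, so $\psi'>0$. Up to a positive factor,
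\[ J(k,c)=\frac1k-1-\frac c2\Big(\frac1{k^2}-1\Big)-\frac{(1-k^2)^2}{4k}. \]
This is zero at $k=1$, positive just below $1$, and tends to $-\infty$ as $k\to0$. For small $a$, it therefore has an interior maximizer $k^*$ that does not depend on $a$. With the same normalization, $L(k)=m^2k^{-3}+O(k^{-2})$ as $k\to0$. So the test fails for small $a$, although tastes are independent of ability and affect neither welfare weights nor the marginal utility of income.

\section{Conclusion}

With independent log-concave tastes, market power changes how much each good should be taxed but gives no reason to link that tax to income or to other purchases. The reason is that a common purchase threshold both maximizes surplus and minimizes profit at given sales. Outside this case, targeted taxes can serve as a tool against markups.

The results have limits. Utility is quasilinear, each firm sells in one market, and oligopolists are symmetric. We do not claim that the oligopoly equilibrium of Proposition \ref{p:implement} is unique. When the test of Theorem \ref{t:test} fails, or tastes are correlated with ability, we show that separable taxes can be beaten but do not find the optimum. Solving the correlated case would give a full theory of means-tested luxury taxes, and Proposition \ref{p:bound} suggests how firms can be eliminated from that problem.

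\section*{References}
\begingroup\small\singlespacing
\begin{list}{}{\leftmargin1.5em\itemindent-1.5em\itemsep0pt}
\item Atkinson, A. and J. Stiglitz (1976). The design of tax structure: Direct versus indirect taxation. \emph{Journal of Public Economics} 6.
\item Bobkov, S. (1996). Extremal properties of half-spaces for log-concave distributions. \emph{Annals of Probability} 24.
\item Caplin, A. and B. Nalebuff (1991). Aggregation and imperfect competition: On the existence of equilibrium. \emph{Econometrica} 59.
\item Doligalski, P., P. Dworczak, M. Akbarpour and S. Kominers (2025). Optimal redistribution via income taxation and market design. Working paper.
\item Dworczak, P., S. Kominers and M. Akbarpour (2021). Redistribution through markets. \emph{Econometrica} 89.
\item Eeckhout, J., C. Fu, W. Li and X. Weng (2021). Optimal taxation and market power. CEPR Discussion Paper 16011.
\item Gao, E. and D. Luo (2026). Fair commodity taxation. arXiv:2604.19044.
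\item Kaplow, L. (2006). On the undesirability of commodity taxation even when income taxation is not optimal. \emph{Journal of Public Economics} 90.
\item Kaplow, L. (2021). Market power and income taxation. \emph{American Economic Journal: Economic Policy} 13.
\item Kushnir, A. and R. Zubrickas (2018). Optimal income taxation with endogenous prices. Working paper.
\item Laffont, J.-J. (1987). Optimal taxation of a non-linear pricing monopolist. \emph{Journal of Public Economics} 33.
\item Laroque, G. (2005). Indirect taxation is superfluous under separability and taste homogeneity: A simple proof. \emph{Economics Letters} 87.
\item M\"akimattila, M. (2026). Inequality-aware regulation. arXiv:2611.12301.
\item Mirrlees, J. (1971). An exploration in the theory of optimum income taxation. \emph{Review of Economic Studies} 38.
\item Mussa, M. and S. Rosen (1978). Monopoly and product quality. \emph{Journal of Economic Theory} 18.
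\item Myerson, R. (1981). Optimal auction design. \emph{Mathematics of Operations Research} 6.
\item Perloff, J. and S. Salop (1985). Equilibrium with product differentiation. \emph{Review of Economic Studies} 52.
\item Polyakova, M. and S. Ryan (2019). Subsidy targeting with market power. NBER Working Paper 26367.
\item Pr\'ekopa, A. (1973). On logarithmic concave measures and functions. \emph{Acta Scientiarum Mathematicarum} 34.
\item Riley, J. and R. Zeckhauser (1983). Optimal selling strategies: When to haggle, when to hold firm. \emph{Quarterly Journal of Economics} 98.
\item Saez, E. (2002). The desirability of commodity taxation under non-linear income taxation and heterogeneous tastes. \emph{Journal of Public Economics} 83.
\item Tarasov, A. and R. Zubrickas (2021). Optimal income taxation under monopolistic competition. CESifo Working Paper 9309.
\item Weyl, E. G. and M. Fabinger (2013). Pass-through as an economic tool: Principles of incidence under imperfect competition. \emph{Journal of Political Economy} 121.
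\item Wilson, R. (1993). \emph{Nonlinear Pricing}. Oxford University Press.
\end{list}
\endgroup

\newpage
\appendix
\section*{APPENDIX}
\section{Omitted Proofs}

\subsubsection*{PROOF OF PROPOSITION \ref{p:bound}}
\begin{proof}
Write $\theta=\theta_i$, and let $M=p_i-c$ be the firm's margin. Put $R(q)=\int_0^qr(Q)\,dQ$. For $\eps\in(0,1)$, consider the deviation to the margin $(1-\eps)M+2\eps R$. The corresponding tariff is $(1-\eps)p_i+\eps c+2\eps R$. It is bounded, lower semicontinuous and zero at zero, so it is admissible.

Let $q^0$ and $q^\eps$ be a consumer's purchases from the firm before and after the deviation. Since the deviation is unprofitable, $(1-\eps)\E M(q^\eps)+2\eps\E R(q^\eps)\le\Pi_i=\E M(q^0)$. Equivalently,
\begin{equation}\label{e:dev}
\eps\Pi_i\ge(1-\eps)\E\big[M(q^\eps)-M(q^0)\big]+2\eps\,\E R(q^\eps).
\end{equation}
We bound the first expectation from below, and then let $\eps\to0$.

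\medskip\noindent\emph{Step 1: thresholds.} Let $\zeta$ consist of the consumer's ability, her ticket and her other tastes. Condition on $\zeta$; then $\theta$ still has distribution $F$. Let $B^0(q)$ be the highest utility, excluding the term $\theta q$, that she can obtain in equilibrium while buying $q$ from firm $i$. After the deviation this becomes $B^\eps=B^0+\eps M-2\eps R$. For $e\in\{0,\eps\}$, define
\[ V^e(\theta)=\max_q\{\theta q+B^e(q)\},\qquad C^e(Q)=\max_{\theta\in[a,b]}\{\theta Q-V^e(\theta)\}\quad(Q\in[0,1]). \]
The first maximum is attained at $q^e(\theta)$. It follows that
\begin{equation}\label{e:conj}
C^e(q)\le-B^e(q)\ \text{ for every available }q,\quad\text{with equality at }q=q^e(\theta),
\end{equation}
and that $\theta$ is a subgradient of $C^e$ at $q^e(\theta)$.

The function $C^e$ is convex and Lipschitz. Its derivative $k^e(Q)$ exists almost everywhere and lies in $[a,b]$. By monotonicity of subgradients, $q^e(\theta)>Q$ implies $\theta\ge k^e(Q)$, and $q^e(\theta)<Q$ implies $\theta\le k^e(Q)$. The event $q^e=Q$ has positive probability for at most countably many $Q$. Hence, for almost every $Q$,
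\begin{equation}\label{e:threshold}
\one\{q^e\ge Q\}=\one\{\theta\ge k^e(Q)\}\quad\text{for almost every }\theta.
\end{equation}

\medskip\noindent\emph{Step 2: the change in margins.} Define the Lipschitz function
\[ D=\frac{C^0-C^\eps}{\eps}+2R. \]
At $q=q^0(\theta)$, \eqref{e:conj} gives $C^0-C^\eps\ge B^\eps-B^0=\eps M-2\eps R$, so $D(q^0)\ge M(q^0)$. At $q=q^\eps(\theta)$ the inequality is reversed, so $D(q^\eps)\le M(q^\eps)$. Using \eqref{e:threshold},
\begin{align*}
\E\big[M(q^\eps)-M(q^0)\mid\zeta\big]&\ge\E\big[D(q^\eps)-D(q^0)\mid\zeta\big]\\
&=\int_0^1D'(Q)\big[F(k^0(Q))-F(k^\eps(Q))\big]dQ.
\end{align*}
Put $d=(k^0-k^\eps)/\eps$, so that $D'=d+2r$. By the mean value theorem, the integrand equals $\eps\,d(d+2r)f(\kappa)$ for some $\kappa$ between $k^0$ and $k^\eps$.

We always have $d(d+2r)\ge-r^2$. Moreover, $d(d+2r)$ is negative only if $|d|<2|r|$. In that case $|\kappa-k^0|\le2\eps\|r\|_\infty$, so $f(\kappa)\le f(k^0)+K\eps$ with $K=2\|r\|_\infty\|f'\|_\infty$. In all cases, therefore, the integrand is at least $-\eps r^2(f(k^0)+K\eps)$.

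By \eqref{e:threshold}, $f(k^0(Q))=f(b)-\E[\ell(\theta)\one\{q^0\ge Q\}\mid\zeta]$ for almost every $Q$. Averaging over $\zeta$ gives
\begin{equation}\label{e:margin}
\E\big[M(q^\eps)-M(q^0)\big]\ge-\eps\int_0^1r(Q)^2\big(\varphi_i(Q)+K\eps\big)dQ.
\end{equation}

\medskip\noindent\emph{Step 3: the limit.} Let $\eps\to0$ along a sequence. For each $\zeta$, the convex functions $V^\eps$ converge uniformly to $V^0$, and $q^\eps(\theta)$ is a subgradient of $V^\eps$ at $\theta$. Hence $q^\eps(\theta)\to q^0(\theta)$ at every interior point where $V^0$ is differentiable, and so for almost every $\theta$. By bounded convergence,
\[ \E R(q^\eps)\to\E R(q^0)=\int_0^1r(Q)x_i(Q)\,dQ. \]
Substitute \eqref{e:margin} into \eqref{e:dev}, divide by $\eps$ and pass to the limit. This gives \eqref{e:bound}.
\end{proof}

\subsubsection*{PROOF OF PROPOSITION \ref{p:implement}}
\begin{proof}
Let each firm post $p(q)=c(q)+\int_0^q\mu(k(Q))\,dQ$. A consumer then pays $\int_0^qk(Q)\,dQ$ in total. Since $k$ is nondecreasing, she chooses the allocation of $k$, and total profit is as stated. It remains to rule out deviations.

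\medskip\noindent\emph{Monopoly.} Take any tariff. Let $\tilde q(\theta)$ be the quantity chosen and $I(\theta)\ge0$ the consumer's surplus in this market. By the envelope theorem, $I(\theta)=I(a)+\int_a^\theta\tilde q$. Since $(c+t)(q)=\int_0^q\psi(k(Q))\,dQ$, integration by parts shows that profit equals
\[ \E\big[\psi(\theta)\tilde q-(c+t)(\tilde q)\big]-I(a)\le\int_0^1\E\big[\psi(\theta)-\psi(k(Q))\big]_+dQ. \]
Because $\psi$ is nondecreasing and $\int_k^b\psi\,dF=k(1-F(k))$, the expectation on the right equals $(1-F(k(Q)))H(k(Q))$. The proposed tariff attains this bound.

\medskip\noindent\emph{Oligopoly.} If $k=b$, the margin is zero; a higher price makes no sales and a lower one makes a loss. Let $k<b$, and suppose firm $1$ raises its price by $s\in\mathbb R$. Its demand is
\[ z(s)=\Pr(\theta_1-s\ge\kappa),\qquad\kappa=\max\{k,\theta_2,\dots,\theta_n\}. \]
The set of $(\theta,s)$ with $\theta_1-s\ge\kappa$ is convex, and the joint density of tastes is log-concave. Marginals of log-concave functions are log-concave (Pr\'ekopa, 1973), so $z$ is log-concave.

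Almost surely $\kappa\in(a,b)$, so $z'(0)=-\E f(\kappa)=-\Phi(k)/n$. Also $z(0)=X(k)/n>0$. Profit $(\mu(k)+s)z(s)$ is therefore positive and stationary at $s=0$. It is log-concave where it is positive, so $s=0$ is a global maximum.
\end{proof}

\noindent\textbf{Remark (lotteries).} Suppose $c$ is convex and a monopolist may post a compact menu of priced lotteries over quantities. Read $q$ as the mean of the chosen lottery, and $M$ as its price less its expected cost. The proof of Proposition \ref{p:bound} is unchanged, with $B^e$ and $M$ defined on menu items, because it uses only that utility is $\theta q$ plus a term free of $\theta$. Replacing lotteries by their means weakly lowers cost. Finally, $c+t$ is convex under \eqref{e:tax}, so the monopoly bound just proved covers lotteries by Jensen's inequality. The theorems therefore hold with quantities read as means.

\subsubsection*{PROOF OF LEMMA \ref{l:income}}
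\begin{proof}
Define $\hat y(w)$ by $v(\hat y(w))=\E[v(y)\mid w]$. By Jensen's inequality, $\hat y(w)\ge\E[y\mid w]$. This gives the last claim.

A consumer of ability $w$ can copy the choices of a consumer of ability $w'$ with the same tastes and ticket. Tastes and tickets have the same distribution at every ability, so averaging over them gives
\[ \bar U(w)+\frac{v(\hat y(w'))}{w}\ge\bar U(w')+\frac{v(\hat y(w'))}{w'}\qquad\text{for all }w,w'. \]
Define after-tax income by
\[ y-T_0(y)=\inf_w\Big\{\bar U(w)+\frac{v(y)}w\Big\}. \]
This function is Lipschitz in $v(y)$, hence continuous. By construction, ability $w$ obtains at most $\bar U(w)$ at any income. By the preceding inequality, the infimum at $y=\hat y(w')$ is attained at $w'$. So ability $w'$ obtains exactly $\bar U(w')$ by earning $\hat y(w')$.
\end{proof}

\subsubsection*{PROOF OF LEMMA \ref{l:decompose}}
\begin{proof}
Fix a monopolized market, and condition on everything except the taste $\theta$ for its product. The envelope theorem gives $U(\theta)=U(a)+\int_a^\theta q(s)\,ds$. Since $\lambda_j$ has mean one, Fubini's theorem yields
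\[ \E\big[(\lambda_j(\theta)-1)U\big]=\E\int_a^bq(s)\int_s^b(\lambda_j-1)\,dF\,ds=\E\big[(\nu(\theta)-\theta)q\big]. \]
Write $\mathcal W=\E[(\lambda_0-1)\bar U]+\E U+\sum_j\E[(\lambda_j-1)U]$. Applying \eqref{e:budget} and Lemma \ref{l:income},
\[ \mathcal W\le\E\Big[(\lambda_0-1)\bar U+\hat y-\frac{v(\hat y)}w\Big]+\sum_j\Gamma_j. \]
The expectation on the right is the welfare that the income tax of Lemma \ref{l:income} achieves in the economy without goods markets, once its revenue is rebated. It is thus at most $\mathcal W_0$.

For a system of the stated form, \eqref{e:budget} binds, earnings follow the Mirrlees rule, and $\bar U$ differs from Mirrlees utility by a constant. Every inequality is then an equality.
\end{proof}

\subsubsection*{PROOF OF THEOREM \ref{t:optimal}}
\begin{proof}
Take any feasible outcome and any market, and let $\tilde k$ be the matching schedule. We have
\[ \Gamma=\int_0^1\E\sum_i\big(\nu(\theta_i)-c'(Q)\big)\one\{q_i\ge Q\}\,dQ-\beta\Pi. \]
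Apply Lemma \ref{l:sort} with $h=\nu-c'(Q)$ to the first term, and its profit bound to the second. This gives
\[ \Gamma\le\int_0^1J(\tilde k(Q),c'(Q))\,dQ\le\int_0^1J(k(Q),c'(Q))\,dQ. \]

The function $J$ is continuous, and $\partial J/\partial\gamma=-X(k)$ is increasing in $k$. Its largest maximizer is therefore nondecreasing in $\gamma$. Since $c$ is convex, $k$ is nondecreasing in $Q$, and it is constant if $c$ is linear. So $k$ is a threshold schedule, and its tax is an excise when $c$ is linear. By Proposition \ref{p:implement} this tax attains the upper bound on $\Gamma$. Optimality follows from Lemma \ref{l:decompose}.

At an interior maximizer, $(\nu(k)-c'(Q))X'(k)=\beta(X\mu)'(k)$. Hence
\[ \tau=k-\nu(k)-(1-\beta)\mu(k)+\beta\frac{X(k)\mu'(k)}{X'(k)}. \]
In an oligopoly $\nu(k)=k$, which gives \eqref{e:oli}. In a monopoly $\mu=H$, $X/X'=-H$, $H'=1-\psi'$ and $k-\nu(k)=H(1-\bar\lambda)$, which gives \eqref{e:mono}.
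\end{proof}

\subsubsection*{PROOF OF THEOREM \ref{t:test}}

We first show that small departures from a uniform excise can be implemented. Divide consumers into finitely many groups, with shares $\pi_g\ge0$ and positive, continuously differentiable taste densities $f_g$ on $[a,b]$. Given thresholds $k_g\in(a,b)$, put
\[ x=\sum_g\pi_g\big(1-F_g(k_g)\big),\qquad\varphi=\sum_g\pi_gf_g(k_g), \]
and let group $g$ pay the excise $\tau_g=k_g-c-x/\varphi$.

\begin{lemma}\label{l:local}
Suppose that at $(\pi^\circ,k^\circ)$ all groups with positive share have the same threshold $k^*$, and the pooled density $f=\sum_g\pi_g^\circ f_g$ satisfies $\psi'>0$. For all $(\pi,k)$ near $(\pi^\circ,k^\circ)$, the linear tariff with unit price $c+x/\varphi$ is optimal for the firm. It induces the thresholds $k_g$ and earns $x^2/\varphi$.
\end{lemma}

\begin{proof}
The firm faces buyers with linear utility and a one-dimensional value $\theta-\tau_g$. With constant marginal cost, a posted price is optimal among all mechanisms in this setting (Myerson, 1981; Riley and Zeckhauser, 1983). Raising the proposed price by $s$ earns
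\[ P(s)=\Big(\frac x\varphi+s\Big)\sum_g\pi_g\big(1-F_g(k_g+s)\big). \]
Note that $P(0)>0$ and $P'(0)=0$, and that $P\le0$ outside $[-x/\varphi,\,b-a]$.

At $(\pi^\circ,k^\circ)$, we have $P'(s)=f(k^*+s)[\psi(k^*)-\psi(k^*+s)]$ whenever $k^*+s\in(a,b)$. The function $P$ is increasing to the left of this range and zero to its right. So $s=0$ is its unique maximizer, and $P''(0)<0$.

As $(\pi,k)\to(\pi^\circ,k^\circ)$, $P$ converges uniformly on bounded sets, and $P''$ converges uniformly near $0$. For nearby $(\pi,k)$, all maximizers thus lie in a fixed neighborhood of $0$ on which $P$ is strictly concave. Since $P'(0)=0$, the maximizer is $0$.
\end{proof}

\begin{proof}[Proof of the theorem]
By Proposition \ref{p:implement}, the excise $\psi(k^*)-c$ achieves $\Gamma=J(k^*,c)$. In any outcome, \eqref{e:bound} with $r\equiv m$ gives $\Pi\ge2m\E q-m^2f(b)+m^2\E[\ell q]$. Therefore
\[ \Gamma\le\beta m^2f(b)+\E\big[q\,(\nu-c-2\beta m-\beta m^2\ell)\big]\le\beta m^2f(b)+\max_kL(k). \]
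The last step holds because $q=\int_0^1\one\{q\ge Q\}\,dQ$, so that by \eqref{e:threshold} the expectation is an average of values of $L$. Since $mf(k^*)=1-F(k^*)$, we also have $\beta m^2f(b)+L(k^*)=J(k^*,c)$. If $k^*$ maximizes $L$, Lemma \ref{l:decompose} shows that the excise is optimal.

Now suppose $k^*$ does not maximize $L$. Under a separable system, the quantity bought is almost surely a nondecreasing function of taste alone. Then $x_i(Q)=1-F(k(Q))$ and $\varphi_i(Q)=f(k(Q))$, where $k$ is the matching schedule. Proposition \ref{p:bound} gives
\begin{equation}\label{e:sep}
\Pi\ge\int_0^1\frac{(1-F(k(Q)))^2}{f(k(Q))}\,dQ,\qquad\text{and so}\qquad\Gamma\le J(k^*,c).
\end{equation}

By continuity, $L(k)>L(k^*)$ for some interior $k$. Use a lottery to assign threshold $k$ with probability $\delta$ and threshold $k^*$ otherwise. For small $\delta$, Lemma \ref{l:local} applies and gives
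\[ \Gamma(\delta)=(1-\delta)\int_{k^*}^b(\nu-c)\,dF+\delta\int_k^b(\nu-c)\,dF-\beta\frac{x_\delta^2}{\varphi_\delta}. \]
Here $\Gamma(0)=J(k^*,c)$, and
\begin{align*}
\Gamma'(0)&=\int_k^{k^*}(\nu-c)\,dF-2\beta m\big(F(k^*)-F(k)\big)+\beta m^2\big(f(k)-f(k^*)\big)\\
&=L(k)-L(k^*)>0.
\end{align*}
By Lemma \ref{l:decompose} and \eqref{e:sep}, this lottery beats every separable system when $\delta$ is small and positive.
\end{proof}

\subsubsection*{PROOF OF PROPOSITION \ref{p:converse}}
\begin{proof}
Let $G(x)=f(F^{-1}(1-x))$. Then $G'(x)=-\ell(F^{-1}(1-x))$, so $G$ is concave if and only if $f$ is log-concave, a fact familiar from Bobkov (1996). If $f$ is not log-concave, there are $x^*,x\in(0,1)$ with
\[ G(x)>G(x^*)+G'(x^*)(x-x^*). \]
Assign the threshold $F^{-1}(1-x)$ with probability $\delta$ and the threshold $F^{-1}(1-x^*)$ otherwise. For small $\delta$, Lemma \ref{l:local} gives an equilibrium in which the share $x_\delta=(1-\delta)x^*+\delta x$ buys one unit and the rest buy nothing. Profit is $x_\delta^2/\varphi_\delta$, where $\varphi_\delta=(1-\delta)G(x^*)+\delta G(x)$.

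The displayed inequality implies $\varphi_\delta>G(x_\delta)$ for small $\delta>0$. By the first inequality in \eqref{e:sep}, any separable outcome with the same distribution of purchases has profit at least $x_\delta^2/G(x_\delta)$, which is strictly larger.
\end{proof}

\subsubsection*{PROOF OF PROPOSITION \ref{p:correlation}}
\begin{proof}
Let $Y=\sum_g\pi_g(y_g-v(y_g)/w_g)$. Under a separable system, the goods market is the same game as in an economy with taste density $f$ and no earnings. By \eqref{e:sep} and \eqref{e:budget}, which does not use independence, welfare is at most $Y+J(k^*,c)$.

Choose thresholds $k_g$ near $k^*$, and let $\tau_g$ be the excises of Lemma \ref{l:local}. Set $T(y_g,q)=\tau_gq+T^\circ$, where the constant $T^\circ$ balances the budget, and charge a prohibitive constant at all other incomes. Ability $w_g$ loses a fixed positive amount by earning $y_{g'}\ne y_g$, and saves at most $|\tau_g-\tau_{g'}|$ in tax. If the thresholds are close enough to $k^*$, she therefore earns $y_g$ whatever the firm's tariff.

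Lemma \ref{l:local} now applies, and welfare is
\[ Y+\sum_g\pi_g\int_{k_g}^b(\theta-c)\,dF_g-\beta\frac{x^2}{\varphi}. \]
When all thresholds equal $k^*$, this is $Y+J(k^*,c)$. With $m=H(k^*)$, its derivative in $k_g$ at that point is
\[ \pi_gf_g(k^*)\big[c-k^*+2\beta m+\beta m^2\ell_g(k^*)\big]=\pi_gf_g(k^*)\,\beta m^2\big[\ell_g(k^*)-\ell(k^*)\big]. \]
The equality uses the first-order condition $k^*-c=2\beta m+\beta m^2\ell(k^*)$ for $J$.

Take $k_g=k^*+\eps[\ell_g(k^*)-\ell(k^*)]$. Since the scores are not all equal, welfare has a strictly positive derivative in $\eps$ at zero. For small $\eps>0$ it exceeds $Y+J(k^*,c)$. Finally, $\tau_g-\tau_{g'}=\eps[\ell_g(k^*)-\ell_{g'}(k^*)]$, so the rates are ordered as the scores are.
\end{proof}

\end{document}
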